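\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,euscript}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\EuScript{A}}
\newcommand{\HH}{\EuScript{H}}
\newcommand{\K}{\EuScript{K}}
\newcommand{\zz}{\mathbf{z}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the converse to Grace-Walsh-Szeg\H{o}]
{A short proof of the converse to the Grace-Walsh-Szeg\H{o} Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en and Wagner showed that the Grace-Walsh-Szeg\H{o} Coincidence
Theorem holds for the multiaffine invariants of a permutation group only
when these invariants are all symmetric. We prove this in a few lines,
directly from the definitions. We also give a short proof of the result
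from which they deduced it, the characterization of the groups whose
symmetrizers preserve stability, and show that it is enough to test the
symmetrizer on monomials.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Grace-Walsh-Szeg\H{o} Coincidence Theorem turns questions about the
zeros of certain polynomials in many variables into questions about one
variable -- see \cite{RS}. Br\"and\'en and Wagner \cite{BW} proved that
nothing is gained by replacing the symmetric group in this theorem with a
subgroup. Their argument goes through the theory of stability-preserving
linear operators. In this note we show that the theory can be bypassed
entirely.

Let $[n]=\{1,\ldots,n\}$, and for $A\subseteq[n]$ put
$\zz^A=\prod_{j\in A}z_j$. The \emph{multiaffine} polynomials are the
complex linear combinations of these monomials. By a \emph{circular region}
we mean an open or closed half-plane, disc, or exterior of a disc.

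\begin{PROP}[Grace-Walsh-Szeg\H{o} \cite{G,Sz,W}]\label{gws}
Let $\A$ be a circular region and let $f\in\CC[z_1,\ldots,z_n]$ be symmetric
and multiaffine. If $\A$ is not convex, suppose also that $f$ has degree $n$.
Then every value taken by $f$ on $\A^n$ is taken at a point
$(\zeta,\ldots,\zeta)$ with $\zeta\in\A$.
\end{PROP}

A group $G\leq\Sym_n$ acts on polynomials by permuting the variables, so
that $\sigma(\zz^A)=\zz^{\sigma(A)}$, and the polynomials it fixes are called
\emph{$G$-invariant}. The group is \emph{homogeneous} if any two subsets of
$[n]$ of equal size lie in the same $G$-orbit. Write
$\HH=\{z\in\CC:\ \Im z>0\}$. The main theorem of \cite{BW} is as follows.

\begin{THM}[Br\"and\'en-Wagner]\label{main}
Let $G\leq\Sym_n$. Assume that, whenever $f\in\CC[z_1,\ldots,z_n]$ is
multiaffine and $G$-invariant and $\zeta_1,\ldots,\zeta_n\in\HH$, the equation
$$
f(\zeta_1,\ldots,\zeta_n)=f(\zeta,\ldots,\zeta)
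$$
has a solution $\zeta\in\HH$. Then $G$ is homogeneous, and every multiaffine
$G$-invariant polynomial is symmetric.
\end{THM}

(The word ``multiaffine'' is left implicit in the conclusion of
\cite[Theorem 2]{BW}, where the proof establishes that $G$ is homogeneous.
The word is needed. For $n\geq3$ the alternating group is homogeneous, and
hence satisfies the hypothesis by Proposition~\ref{gws}, but it fixes the
nonsymmetric polynomial $\prod_{j<k}(z_j-z_k)$.)

Our proof consists of applying the hypothesis to a polynomial that vanishes
on the diagonal. The only fact it needs is that a polynomial vanishing on a
nonempty open set is zero.

To describe the earlier proof, call a polynomial \emph{stable} if it has no
zero in $\HH^n$, and let $T_G=|G|^{-1}\sum_{\sigma\in G}\sigma$ be the
\emph{symmetrizer} of $G$. Let $S_1,\ldots,S_r$ be the orbits of $G$ on $[n]$.
In the terminology of Cameron and Dent \cite{CD}, $G$ is
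\emph{orbit homogeneous} if subsets $A,B\subseteq[n]$ lie in the same
$G$-orbit whenever $|A\cap S_j|=|B\cap S_j|$ for all $j$. Br\"and\'en and
Wagner first show that the hypothesis of Theorem~\ref{main} makes $G$
transitive. They then use the Borcea-Br\"and\'en characterization of
stability preservers \cite{BB} to obtain condition (1) below, and finish by
proving that (1) is equivalent to (3).

\begin{THM}\label{symm}
Each of the following conditions on a group $G\leq\Sym_n$ implies the others:
\begin{enumerate}
\item $T_G(f)$ is stable for every stable multiaffine $f$;
\item $T_G(\zz^A)$ is stable for every $A\subseteq[n]$;
\item $G$ is orbit homogeneous.
\end{enumerate}
\end{THM}

Although we do not need Theorem~\ref{symm} for Theorem~\ref{main}, it is of
independent interest, and we give it a short proof as well. In
\cite[Theorem 6]{BW} the implication from (1) to (3) is an induction with two
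cases, in which the sizes of orbits are estimated using the Newton
inequalities and a sequence of specializations. We replace these estimates
with a single exchange argument. This requires only the formally weaker
condition (2), which does not appear in \cite{BW}. We know of no other
earlier proof of either theorem. Debus, Riener and Schabert
\cite[Section 4.1]{DRS} obtain a version of Theorem~\ref{main} for several
blocks of variables, but they rely on the result of \cite{BW} to do so.

\section{Stable polynomials and an exchange property}

This section is used only for Theorem~\ref{symm}. We abbreviate
$D\cup\{a\}$ to $Da$, $D\cup\{a,b\}$ to $Dab$, and so on.

Choe, Oxley, Sokal and Wagner \cite[Section 7]{COSW} proved that the support
of a homogeneous multiaffine stable polynomial is the set of bases of a
matroid. We need only a small special case, which we prove directly. The
device of looking at the quotient $g/h$ below is standard -- see
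\cite[Section 2]{COSW}.

\begin{LMA}\label{exch}
Let $\K$ be a family of $k$-subsets of $[n]$ for which $\sum_{B\in\K}\zz^B$
is stable. Let $D\subseteq[n]$, and let $a,b,c$ be distinct elements of
$[n]\setminus D$. If $Dab\in\K$ and some member of $\K$ contains $Dc$, then
$Dac\in\K$ or $Dbc\in\K$.
\end{LMA}

\begin{proof}
Suppose that neither set is in $\K$. Then $Dcd\in\K$ for some $d\notin Dabc$.
Write $\sum_{B\in\K}\zz^B=g+z_ch$, where $g$ and $h$ do not involve $z_c$.
On $\HH^n$ we have
\begin{equation}\label{pos}
\Im\bigl(g\,\overline{h}\bigr)\geq0,
\end{equation}
for otherwise $-g/h\in\HH$ at some point, and changing the coordinate $z_c$
to this value gives a zero of $g+z_ch$ in $\HH^n$. By continuity,
\eqref{pos} holds on the closure of $\HH^n$.

Put $z_v=t>0$ for $v\in D$, put $z_a=z_b=1$ and $z_d=i$, and set the other
variables to zero. The terms of order $t^{k-2}$ in $g$ and $h$ come from the
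sets $B\in\K$ with $D\subseteq B\subseteq Dabcd$. These are $Dab$, $Dcd$, and
some number $m\in\{0,1,2\}$ of the sets $Dad$, $Dbd$. Hence
$t^{2-k}g\to1+mi$ and $t^{2-k}h\to i$ as $t\to\infty$. Since
$\Im\bigl((1+mi)(-i)\bigr)=-1$, this contradicts \eqref{pos} for large $t$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A,B\subseteq[n]$ have the same size. The polynomial
\begin{equation}\label{diff}
f=\sum_{\sigma\in G}\zz^{\sigma(A)}-\sum_{\sigma\in G}\zz^{\sigma(B)}
\end{equation}
is multiaffine and $G$-invariant, and $f(\zeta,\ldots,\zeta)=0$ for every
$\zeta$. By hypothesis, then, $f$ vanishes on the open set $\HH^n$, so $f$ is
the zero polynomial. The monomial $\zz^B$ occurs in the second sum, so it
occurs in the first: that is, $B=\sigma(A)$ for some $\sigma\in G$. Thus $G$
is homogeneous. Consequently the coefficient of $\zz^A$ in a multiaffine
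$G$-invariant polynomial depends only on $|A|$, and such a polynomial is
symmetric.
\end{proof}

The polynomial \eqref{diff} is a relative of the linear one used in \cite{BW}
to rule out intransitive groups. It also shows that neither the choice of
$\HH$ nor the degree condition in Proposition~\ref{gws} affects the converse.
Suppose that $G$ is not homogeneous, and take $A$ and $B$ of equal size in
different orbits, so that $f$ is nonzero and of degree less than $n$. Given a
circular region $\A$, choose $\gamma\in\CC\setminus\A$ and a point of $\A^n$
at which $f\neq0$. For a suitable $\lambda\in\CC$, the polynomial
$$
(z_1-\gamma)\cdots(z_n-\gamma)-\lambda f
$$
vanishes at that point. It is multiaffine, $G$-invariant and of degree $n$,
and its value at $(\zeta,\ldots,\zeta)$ is $(\zeta-\gamma)^n$, which is
nonzero for all $\zeta\in\A$.

\begin{proof}[Proof of Theorem \ref{symm}]
Monomials are stable, so (1) implies (2).

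Assume (2). If $\K$ is the orbit of a set $A$, then $T_G(\zz^A)$ is a
positive multiple of $\sum_{B\in\K}\zz^B$. Thus Lemma~\ref{exch} applies to
every orbit of $G$ on subsets. Write $A\sim B$ when $A$ and $B$ are in the
same orbit. Two sets that meet each $S_j$ in equally many points can be
transformed into one another by repeatedly exchanging a point for another in
the same $S_j$. So for (3) it suffices to prove that
$$
Cb\sim Cc
$$
whenever $b$ and $c$ are distinct points of the same $S_j$ and $C$ contains
neither of them.

We use induction on $|C|$, the case $C=\varnothing$ being the definition of
$S_j$. Let $C=Da$ with $a\notin D$. By induction some $\sigma\in G$ maps $Db$
to $Dc$, so the orbit of $Dab$ has a member, namely $\sigma(Dab)$, that
contains $Dc$. By Lemma~\ref{exch},
$$
Dab\sim Dac\quad\text{or}\quad Dab\sim Dbc.
$$
The same reasoning with $b$ and $c$ interchanged gives
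$$
Dac\sim Dab\quad\text{or}\quad Dac\sim Dbc.
$$
If the first alternative holds in either line, we are done. Otherwise $Dab$
and $Dac$ are both in the orbit of $Dbc$, and again $Dab\sim Dac$. This
proves (3).

Finally, assume (3), let $f$ be stable and multiaffine, and put $F=T_G(f)$.
Since $F$ is $G$-invariant, the coefficient of $\zz^A$ in $F$ depends only on
the numbers $|A\cap S_j|$. So, for each $j$, $F$ is symmetric in the variables
indexed by $S_j$. Given $\xi\in\HH^n$, apply Proposition~\ref{gws} to these
blocks of variables one at a time, holding the others fixed (as in
\cite[Theorem 4.15]{DRS}). This yields a point $\eta\in\HH^n$, with
coordinates constant on each $S_j$, such that $F(\xi)=F(\eta)$. Every element
of $G$ fixes $\eta$, so $F(\eta)=f(\eta)\neq0$. Hence $F$ is stable, which
proves (1).
\end{proof}

In deducing (3) from (2), stability entered only through the conclusion of
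Lemma~\ref{exch}. That conclusion holds for the bases of any matroid, as one
sees by augmenting the independent set $Dc$ from the basis $Dab$. In the
other direction, each orbit of an orbit homogeneous group on subsets is the
set of bases of a direct sum of uniform matroids. The argument therefore
gives a purely combinatorial characterization as well: a permutation group
is orbit homogeneous if and only if each of its orbits on subsets is the set
of bases of a matroid.

\end{document}
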